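\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\fl}{fl}

\title{On the size of graphs without globally rigid subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garamv\"olgyi and Jord\'an asked whether an $n$-vertex graph with many edges must have a subgraph on at least $d+2$ vertices that is globally rigid in $\mathbb R^d$, and showed that $5n$ edges suffice for $d=2$. For general $d$, theorems of Mader and Vill\'anyi imply that $2d(d+1)n$ edges suffice. We find the sharp bound for all sufficiently large $d$: if $D=\binom{d+2}{2}$ and $n\ge d+5$, then a graph with no such subgraph has at most $\lfloor D^2/4\rfloor\frac{n-d}{D-d}$ edges. Equality is attained whenever $D-d$ divides $n-d$.
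\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $e(G)$ for the number of edges of $G$, and $u\sim v$ if the vertices $u$ and $v$ are adjacent or equal. A vertex is \emph{simplicial} if its neighbors form a clique.

A \emph{realization} of $G$ is a map $x\colon V(G)\to\mathbb R^d$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. Two realizations are \emph{equivalent} if each edge has the same length in both. The graph $G$ is \emph{globally $d$-rigid} if every realization equivalent to a generic realization $x$ is congruent to $x$, and \emph{$d$-rigid} if this is true of the equivalent realizations close to $x$. A globally $d$-rigid graph is \emph{nontrivial} if it has at least $d+2$ vertices. Garamv\"olgyi and Jord\'an~\cite{GJ} asked whether graphs with many edges have nontrivial globally rigid subgraphs. The extremal form of their question is:
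\begin{quote}
How many edges can a graph on $n$ vertices have if it has no nontrivial globally $d$-rigid subgraph?
\end{quote}
For $d=1$, the nontrivial globally rigid graphs are the $2$-connected ones, so the graphs in question are forests. In general, nontrivial globally $d$-rigid graphs are $(d+1)$-connected~\cite{Hen}, but for $d\ge3$ no combinatorial characterization of them is known.

A lower bound comes from gluing complete bipartite graphs along an independent set, much as in Mader's construction~\cite{Mader2} of dense graphs without highly connected subgraphs. Put
\[
D=\binom{d+2}{2},\qquad c_d=\frac{\lfloor D^2/4\rfloor}{D-d}=\frac{d^2+5d}{8}+O(1).
\]
For $n=d+q(D-d)$, let $G_{n,d}$ be the graph whose vertex set is partitioned into sets $S$, $A_1,B_1,\dots,A_q,B_q$ as follows.
\begin{enumerate}
\item $|S|=d$, $|A_i|=\lceil D/2\rceil-d$, and $|B_i|=\lfloor D/2\rfloor$.
\item The edges are the pairs joining $B_i$ to $S\cup A_i$, for $1\le i\le q$.
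\end{enumerate}
Then $e(G_{n,d})=c_d(n-d)$. A $(d+1)$-connected subgraph of $G_{n,d}$ lies in some $S\cup A_i\cup B_i$, so it is bipartite and has at most $D$ vertices. A nontrivial globally $d$-rigid bipartite graph has more than $D$ vertices~\cite[Theorem 63.2.2]{JW}. Hence $G_{n,d}$ has no nontrivial globally $d$-rigid subgraph.

As for upper bounds, it is shown in~\cite{GJ} that for $d=2$ and $n\ge7$, any $5n-14$ edges force such a subgraph. In higher dimensions, the bounds known to us rest on the following result.

\begin{theo}[Vill\'anyi~\cite{Vil}]
Every $d(d+1)$-connected graph is globally $d$-rigid.
\end{theo}

By Mader's theorem on highly connected subgraphs~\cite{Mader1}, it follows that $2d(d+1)n$ edges suffice. Refinements of Mader's theorem lower the factor $2$ (to $\frac{19}{12}$ in~\cite{BK}, for instance). However, Mader's construction shows that this route cannot go below $(\frac32-o(1))d^2n$, which is about twelve times $e(G_{n,d})$. We prove that for large $d$ the graphs $G_{n,d}$ are exactly extremal.

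\begin{theo}\label{main}
Let $d$ be sufficiently large and let $c\ge c_d$. Then every graph with $n\ge d+5$ vertices and more than $c(n-d)$ edges has a nontrivial globally $d$-rigid subgraph $G$, and $G$ can be chosen so that $e(G)>c(|V(G)|-d)$.
\end{theo}

Thus $2c_d$ is the least average degree that forces a nontrivial globally $d$-rigid subgraph. The corresponding threshold for $d$-rigid subgraphs on at least $d+1$ vertices lies between $2c_d-1-o(1)$ and $2c_d$. Indeed, such subgraphs are $d$-connected, and the bipartite ones have at least $D$ vertices~\cite{BR}, so the construction can be repeated with $D-1$ and $d-1$ in place of $D$ and $d$.

We have not computed how large $d$ must be, and we do not settle the problem for small $d$. Some restriction is necessary: Mader's graphs with no $(d+1)$-connected subgraph have $\frac{3d-1}{2}(n-d)$ edges, and $\frac{3d-1}{2}>c_d$ for $2\le d\le5$.

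As in the work on Mader's problem~\cite{Mader1,BK}, we take a smallest graph violating the linear bound, and estimate each of its parts either by minimality or by a quadratic bound. Our parts are the large cliques and complete bipartite subgraphs of a maximal supergraph that is not globally rigid. The work lies in showing that they overlap little and miss few edges. The main new tools are Lemmas~\ref{algebra} and~\ref{growth}, which describe how the common kernel of the stress matrices grows with the dimension.

\section{Proof of Theorem~\ref{main}}

We begin with the facts that we quote. A \emph{stress matrix} of a realization $x$ is a symmetric matrix $\Omega$, indexed by the vertices, that has $\Omega_{uv}=0$ for $u\not\sim v$ and annihilates the all-ones vector and the $d$ coordinate vectors of $x$. A pair of vertices is \emph{globally linked in $x$} if its distance is the same in all realizations equivalent to $x$. It is \emph{$d$-linked} if every infinitesimal motion of a generic realization in $\mathbb R^d$ preserves its distance to first order.

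\begin{lemma}\label{known}
Let $H$ be a graph and let $x$ be a generic realization of $H$ in $\mathbb R^d$.
\begin{enumerate}[(a)]
\item \emph{(Connelly~\cite{Con}; Gortler, Healy and Thurston~\cite{GHT})} If all pairs are globally linked in $x$, then $H$ is globally $d$-rigid.
\item \emph{(Connelly~\cite{Con})} A stress matrix of $x$ is a stress matrix of every equivalent realization.
\item \emph{(Garamv\"olgyi, Jackson and Jord\'an~\cite[Theorem 1.6]{GJJ})} Every $(d+1)$-linked pair is globally linked in $x$.
\item \emph{(Jord\'an and Vill\'anyi~\cite[Corollary 4.2]{JV})} If $H[U]$ is $d$-rigid and $u,v\in U$ are joined by a path with no inner vertex in $U$, then $\{u,v\}$ is globally linked in some generic realization of $H$ in $\mathbb R^d$.
\end{enumerate}
\end{lemma}

Throughout, $d$ is large, all implied constants are absolute, and
\[
r=d+1,\qquad R=d+2,\qquad s=2R,\qquad L=2000R.
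\]
We use homogeneous coordinates, as in the theory of matrix completion (see~\cite{JJT}). Let $\Gamma$ be a graph with vertex set $V$, and let $\F$ be the field of rational functions over $\Q$ in variables $p_v^i$, where $v\in V$ and $1\le i\le s$. Linear algebra is done over $\F$. When we work at \emph{level} $k\le s$, we put $p_v=(p_v^1,\dots,p_v^k)$. Any $k$ of these vectors are independent. The \emph{coordinates} of a map $q\colon V\to\F^k$ are the vectors $q^1,\dots,q^k\in\F^V$. Standard basis vectors are denoted by $e_i$ or $e_v$.

For $w,y\in\F^V$, consider the following system in the unknown $q\colon V\to\F^k$:
\begin{equation}\label{sys}
q_u\cdot p_v+q_v\cdot p_u=w_uy_v+w_vy_u\qquad\text{for all }u\sim v.
\end{equation}
A \emph{$k$-flex} is a solution with zero right-hand side. A \emph{$k$-stress} is a symmetric matrix $\Omega$ with $\Omega_{uv}=0$ for $u\not\sim v$ and $\Omega p^1=\dots=\Omega p^k=0$. The $k$-stresses are exactly the linear dependencies among the left-hand sides of~\eqref{sys}. Let $K_k$ be their common kernel. Clearly $p^1,\dots,p^k\in K_k$ and $K_{k-1}\subseteq K_k$. Let $\rho_k(U)$ be the dimension of the restriction $K_k|_U$, and let $\fl(H)$ be the dimension of the space of $s$-flexes of a graph $H$.

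The substitution $p_v=t_v(x_v,1)$, with $x_v\in\mathbb R^{k-1}$ and $t_v\in\mathbb R$ jointly generic, recovers the Euclidean notions. A $k$-stress $\Omega$ corresponds to the stress matrix $(t_ut_v\Omega_{uv})$, and an infinitesimal motion $\dot x$ corresponds to the $k$-flex $q_v=t_v(\dot x_v,-\dot x_v\cdot x_v)$. So a graph on at least $r$ vertices is $d$-rigid if and only if all its $r$-flexes have the form $q_v=Np_v$ with $N$ skew-symmetric. A pair $\{u,v\}$ is $(d+1)$-linked if and only if $q_u\cdot p_v+q_v\cdot p_u=0$ for all $R$-flexes.

For $g\in GL_k(\Q)$, the substitution $p_v\mapsto gp_v$ defines an automorphism $\sigma$ of $\F$. It preserves $K_k$, and if $q$ is a $k$-flex, then so is $g^T\sigma(q)$. We refer to this as \emph{symmetry}.

The next lemma collects the basic properties of $K_k$. Its first two parts are algebraic versions of facts about the Gauss map used in~\cite{GHT}.

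\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item The coordinates of every $k$-flex lie in $K_k$.
\item If $w\in K_k$, then~\eqref{sys} is solvable for every $y$. If also $y\in K_k$, then the coordinates of every solution lie in $K_k$.
\item Let $H$ be an induced subgraph of $\Gamma$ and let $X\subseteq V(H)$ be linearly ordered. For $v\in X$, let $U_v$ be a set of neighbors of $v$ in $H$ containing no later vertex of $X$. Then
\[
\sum_{v\in X}(\rho_s(U_v)-s)\le\fl(H-X)-\fl(H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\in K_k$, then $y^T\Omega w=0$ for all stresses $\Omega$, so~\eqref{sys} is solvable. Let $w,y\in K_k$, let $q$ be a solution, and let $\Omega$ be a stress. Put $\partial=\partial/\partial p_z^i$. Differentiating $\Omega p^j=0$ and $\Omega y=0$, and summing~\eqref{sys} with the weights $(\partial\Omega)_{uv}$, we get
\[
-(\Omega q^i)_z=\sum_j(q^j)^T(\partial\Omega)p^j=w^T(\partial\Omega)y=-w^T\Omega\,\partial y=0.
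\]
This proves (b), and the case $w=y=0$ is (a).

For (c), restore the vertices of $X$ in order. Suppose that adding $v$ to $H_0$ gives $H_1$, and let $U$ be the closed neighborhood of $v$ in $H_1$. The flex system gains $s$ unknowns and $|U|$ equations. So $\fl(H_0)+s-\fl(H_1)=|U|-\dim Y$, where $Y\subseteq\F^U$ is the space of $v$-th rows of the $s$-stresses of $H_1$. Since $Y$ is orthogonal to $K_s|_U$, this number is at least $\rho_s(U_v)$.
\end{proof}

We also need to measure overlaps. Given a family of $b\ge1$ subsets of $V$, let $m(v)$ be the number of members containing $v$, and let the \emph{overlap} of the family be $o=\sum_A|A|-|\bigcup_AA|$. Let $\Lambda_k$ be the space of tuples $(\ell_A)$ of vectors in $\F^k$ such that $\ell_A\cdot p_v=\ell_B\cdot p_v$ for all members $A,B$ and all $v\in A\cap B$. Put $\lambda_k=\dim\Lambda_k$. Members $A,B$ are \emph{$k$-equivalent} if $\ell_A=\ell_B$ throughout $\Lambda_k$.

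The space $\Lambda_k$ is defined by $o$ equations, $m(v)-1$ for each $v$ in the union. A dependency among them is a \emph{$k$-relation}, that is, a tuple of vectors $y_A\in\F^A$ with $\sum_Ay_A=0$ and $\sum_vy_A(v)p_v=0$ for each $A$. Part (a) below is a form of Whiteley's theorem on scene analysis~\cite{Whi}.

\begin{lemma}\label{family}
\begin{enumerate}[(a)]
\item If no two members are $k$-equivalent, then for $j\ge k$ there is no nonzero $j$-relation, and $\lambda_j=jb-o$. Moreover, any $b'\ge1$ members have overlap at most $k(b'-1)$.
\item If there are $\nu$ classes of $k$-equivalent members, then at most $k(\nu-1)$ vertices lie in two inequivalent members, and $\lambda_j-j\ge(j-k)(\nu-1)$ for $j\ge k$.
\item The sequence $\lambda_k-k$ is convex and nondecreasing, and $\lambda_0=0$.
\item If all members containing $v$ are $(k+1)$-equivalent, then deleting $v$ from them does not change $\Lambda_k$.
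\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a nonzero $k$-relation with the fewest nonzero $y_A$; there are at least two of them. For $(\ell_A)\in\Lambda_k$ and $\partial=\partial/\partial p_z^i$,
\[
0=\sum_A\sum_vy_A(v)\,\partial(\ell_A\cdot p_v)=\sum_Ay_A(z)\ell_A^i.
\]
So if $y_B\ne0$, then $((\ell_A^i-\ell_B^i)y_A)_A$ is a relation with fewer nonzero terms, and therefore vanishes. Hence all members with $y_A\ne0$ are $k$-equivalent, a contradiction. Every $j$-relation is a $k$-relation, so $\lambda_j=jb-o$. The same applies to subfamilies, and $\lambda_k\ge k$ gives the bound on the overlap.

(b) Replace each class by its union. By (a), the new family has overlap at most $k(\nu-1)$. Its space $\Lambda_j$ embeds in that of the original family.

(c) The tuples in $\Lambda_{k+1}$ with zero $k$-th coordinates, and those with zero $(k+1)$-st coordinates, form two subspaces of dimension $\lambda_k$ meeting in dimension $\lambda_{k-1}$. This gives convexity. Monotonicity follows since $\lambda_k\ge k$ and $\lambda_0=0$.

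(d) After deleting $v$, the space has a basis that involves only the $p_u^i$ with $u\ne v$ and $i\le k$. Let $\pi\colon\F^{k+1}\to\F^k$ be the projection along $p_v$. The coordinates of the vectors $\pi(p_u)$, $u\ne v$, are algebraically independent, so we may substitute them into a basis element $(\ell_A)$, obtaining $(\tilde\ell_A)$. The linear forms $\eta\mapsto\tilde\ell_A\cdot\pi(\eta)$ all vanish at $p_v$, so they give an element of $\Lambda_{k+1}$. Thus $\ell_A=\ell_B$ whenever $v\in A\cap B$.
\end{proof}

Among the subgraphs of the given graph that satisfy the hypothesis of the theorem, let $G$ have the fewest vertices. Put $V=V(G)$ and $n=|V|$. Since $\binom{d+5}2\le5c$, we have $n\ge d+6$, and by minimality all degrees in $G$ exceed $c$. We assume that $G$ is not globally $d$-rigid and derive a contradiction.

Let $\Gamma\supseteq G$ be an edge-maximal graph on $V$ that is not globally $d$-rigid. Adjacency, flexes and the spaces $K_k$ now refer to $\Gamma$ unless we say otherwise. By Lemma~\ref{known}(a) and maximality, a pair that is globally linked in some generic realization of $\Gamma$ is an edge. In particular, all $(d+1)$-linked pairs are edges. Maximality also restricts the rigid subgraphs of $\Gamma$.

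\begin{lemma}\label{simplicial}
If $\Gamma[U]$ is $d$-rigid and not complete, then every vertex outside $U$ is simplicial.
\end{lemma}

\begin{proof}
Let $C$ be the vertex set of a component of $\Gamma-U$, and let $S$ be its neighborhood in $U$. By Lemma~\ref{known}(d), $S$ is a clique. So $\Gamma$ is obtained by gluing $\Gamma-C$ and $\Gamma[C\cup S]$ along a clique. Suppose that neither graph is complete. Completing either one makes $\Gamma$ globally $d$-rigid, which forces the other to be globally $d$-rigid and $|S|\ge d+1$. But then $\Gamma$ itself is globally $d$-rigid. Hence $C\cup S$ is a clique.
\end{proof}

We now define the parts of $\Gamma$. A \emph{piece} is an unordered pair of sets $A,B\subseteq V$, possibly equal, of size at least $L$, such that $u\sim v$ for all $u\in A$ and $v\in B$, and neither set can be enlarged. The sets $A$ and $B$ are \emph{blocks}. Each determines the other, and we write $B=\bar A$. If $A=\bar A$, then $A$ is a \emph{body}; otherwise the piece and its blocks are \emph{bipartite}. An edge is \emph{loose} if it does not join $A$ to $\bar A$ for any block $A$.

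\begin{lemma}\label{blocks}
Let $A$ be a block and $k\le s$.
\begin{enumerate}[(a)]
\item For $w\in K_k$ there is a unique $\ell_A(w)\in\F^k$ with $w_v=\ell_A(w)\cdot p_v$ on $A$. If $q$ satisfies the $k$-flex equations on $A\times\bar A$, then $q_v=N_Ap_v$ on $A$ for a unique matrix $N_A$, and $N_{\bar A}=-N_A^T$. The second statement also holds for subsets of $A$ and $\bar A$ of size at least $k$.
\item If $w_v=\ell_A(w)\cdot p_v$ for all $w\in K_R$, or if $v$ has $R$ neighbors in $\bar A$, then $v\in A$.
\item No two blocks are $R$-equivalent, so two blocks share fewer than $R$ vertices. Every clique of size at least $L$ lies in a body.
\item A bipartite block is not a clique and has no simplicial vertex. The union of two blocks is not a clique, even after one vertex is removed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in\F^A$ be a nonzero dependency among the $p_u$, and let $y'\in\F^{\bar A}$ be a dependency not proportional to $y$. Then $yy'^T+y'y^T$ is a stress, so $y\cdot w=0$. Also $\sum_uy_uq_u\cdot p_v=0$ for all $v\in\bar A$, so $\sum_uy_uq_u=0$. Thus $w$ and $q$ are linear functions of $p$ on $A$. The flex equations then give $N_A+N_{\bar A}^T=0$.

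(b) Either assumption gives $q_v=N_Ap_v$ for all $R$-flexes, the first by Lemma~\ref{basic}(a). So $v$ is $(d+1)$-linked to every other vertex of $\bar A$, and $v\in A$ by maximality.

(c) Since $(\ell_A(w))_A\in\Lambda_R$ for $w\in K_R$, equivalent blocks contain each other by (b). A clique of size at least $L$ lies in both blocks of some piece, so these blocks coincide.

(d) By (c), a block that meets a body in $R$ vertices equals that body. Now use the last statement of (c), noting that if $v\in A$ is simplicial, then $\bar A$ is a clique.
\end{proof}

Lemma~\ref{basic}(b) provides a kind of multiplication on $K_k$. This forces different bodies to behave independently.

\begin{lemma}\label{algebra}
Let $r\le k\le s$.
\begin{enumerate}[(a)]
\item For nonzero $\xi\in\Q^k$, the functionals $w\mapsto\ell_A(w)\cdot\xi$, where $A$ ranges over the bodies, are linearly independent on $K_k$.
\item Let $k\ge R$ and let $\cT$ be a set of bodies. If the functional $w\mapsto w_z$ on $K_k$ is a linear combination of the functionals $w\mapsto\ell_A(w)\cdot p_z$ with $A\in\cT$, then $z\in\bigcup\cT$.
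\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero $\xi\in\F^k$. For $w,y\in K_k$, take a solution $q$ of~\eqref{sys} and put $w*y=\sum_i\xi_iq^i\in K_k$. On a body $A$ we have $q_v=Mp_v$, where $M$ has rows $\ell_A(q^i)$, and~\eqref{sys} says that $M+M^T=\ell_A(w)\ell_A(y)^T+\ell_A(y)\ell_A(w)^T$. Hence
\[
\ell_A(w*y)\cdot\xi=(\ell_A(w)\cdot\xi)(\ell_A(y)\cdot\xi).
\]
If $\xi=p_z$, then also $(w*y)_z=w_zy_z$, by~\eqref{sys} for $u=v=z$.

So in each part, the tuples of values of the functionals involved form a subspace that is closed under coordinatewise multiplication. It contains the all-ones tuple, since $p^1,\dots,p^k\in K_k$. Such a subspace consists of all tuples that are constant on the classes of some partition. Hence the distinct functionals among ours are independent.

In (b), it follows that $w_z=\ell_A(w)\cdot p_z$ on $K_k\supseteq K_R$ for some $A\in\cT$, and Lemma~\ref{blocks}(b) applies. In (a), suppose that bodies $A$ and $B$ give the same functional. By symmetry, $\ell_A=\ell_B$ on $K_k\supseteq K_r$. By Lemma~\ref{known}(b), every realization equivalent to a generic realization $x$ is then an affine image of $x$ on $A\cup B$. The affine map is an isometry, since $A$ is a clique. So all pairs in $A\cup B$ are globally linked in $x$. Thus $A\cup B$ is a clique and $A=B$.
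\end{proof}

Call $U\subseteq V$ \emph{flat} if for every $w\in K_R$ there is $\ell\in\F^R$ with $w_v=\ell\cdot p_v$ on $U$. The next lemma says that $\rho_k(U)$ can grow slowly with $k$ only if most of $U$ lies in flat sets.

\begin{lemma}\label{growth}
Let $U\subseteq V$ and $|U|\ge s$.
\begin{enumerate}[(a)]
\item If $\rho_s(U)<3R$, then $U$ has a flat subset of size at least $|U|-3R$.
\item Let $\cT$ be a set of $m\ge1$ blocks, all of them bodies if $m\ge2$, each having at least $s$ vertices in $U$. Then
\[
\rho_s(U)\ge s+(m-1)R+\min\{R,|U\setminus\textstyle\bigcup\cT|\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R<k\le s$. Call $z\in U$ \emph{free} at level $k$ if $e_z\in K_k|_U$. If $z$ is not free, choose $\omega\in\F^U$ orthogonal to $K_k|_U$ with $\omega_z=1$, and define $\alpha\colon K_k\to\F^k$ by
\[
\alpha(w)^i=\omega\cdot\frac{\partial w}{\partial p_z^i}=-\frac{\partial\omega}{\partial p_z^i}\cdot w.
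\]
The second expression shows that $\alpha$ is linear and depends only on $w|_U$. The first shows that $\alpha(p^i)=e_i$. We claim that
\begin{equation}\label{euler}
w_z=\alpha(w)\cdot p_z\qquad\text{for all }w\in K_k.
\end{equation}
Let $E=\sum_{i\le k}p_z^i\,\partial/\partial p_z^i$ and $I=e_ze_z^T$. If $\Omega$ is a $k$-stress, then so is $E\Omega+\Omega I+I\Omega$, because $Ep^i=Ip^i$. Applying this stress to $w$ gives $\Omega(Iw-Ew)=0$. So $Iw-Ew\in K_k$, and taking the product with $\omega$ proves~\eqref{euler}.

For nonzero $\xi\in\Q^k$, define $K^\xi\subseteq K_k$ in the same way as $K_{k-1}$, but with the vectors $\sum_ia_ip^i$, where $a\in\Q^k$ and $a\cdot\xi=0$, in place of $p^1,\dots,p^{k-1}$. By symmetry, $\dim K^\xi|_U=\rho_{k-1}(U)$, and $\ell_A(w)\cdot\xi=0$ on $K^\xi$ for every block $A$. The space $K^\xi$ has a basis whose entries are rational functions of the quantities $a\cdot p_v$. These are annihilated by $\sum_i\xi_i\,\partial/\partial p_z^i$. Therefore
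\begin{equation}\label{vanish}
\alpha(w)\cdot\xi=0\qquad\text{for all }w\in K^\xi.
\end{equation}

(a) Since $\rho_R(U)\ge R$, some $k$ with $R<k\le s$ has $\rho_k(U)\le\rho_{k-1}(U)+1$. Fewer than $3R$ vertices are free at this level. For any other $z\in U$, \eqref{vanish} and $\alpha(p^i)=e_i$ show that $K_k|_U$ is spanned by $K^{e_i}|_U$ and $p^i|_U$, and they determine the $i$-th coordinate of $\alpha$. So $\alpha$ does not depend on $z$. For $w\in K_R$, the coordinates of $\alpha(w)$ beyond the $R$-th vanish by~\eqref{vanish}. By~\eqref{euler}, the non-free vertices form a flat set.

(b) The $m$ functionals $\ell_A(w)\cdot\xi$, $A\in\cT$, depend only on $w|_U$ and vanish on $K^\xi$. They are independent, by Lemma~\ref{algebra}(a) if $m\ge2$. Thus $\rho_k(U)\ge\rho_{k-1}(U)+m$ for $R<k\le s$. If all these inequalities are strict, then $\rho_s(U)\ge s+mR$, and we are done.

Suppose that equality holds at level $k$, and let $z$ be non-free at this level. By~\eqref{vanish},
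\[
\alpha(w)\cdot\xi=\sum_{A\in\cT}\gamma_A(\xi)\,\ell_A(w)\cdot\xi
\]
for some $\gamma_A(\xi)\in\F$. For $i\ne j$, the $2m$ functionals $\ell_A(w)^i,\ell_A(w)^j$ are independent. Indeed, by symmetry we may take $i=k$ and $j=k-1$, and on $K_{k-1}$ the former vanish while the latter are independent. Comparing $\xi=e_i,e_j,e_i+e_j$, we find that $\gamma_A(e_i)=\gamma_A(e_j)$. Hence $\alpha=\sum_A\gamma_A\ell_A$ for some $\gamma_A\in\F$.

If $m=1$, the coefficient is $1$ since $\alpha(p^1)=e_1$, so $z\in\bigcup\cT$ by~\eqref{euler} and Lemma~\ref{blocks}(b). If $m\ge2$, the same follows from Lemma~\ref{algebra}(b). So all vertices of $U\setminus\bigcup\cT$ are free at level $k$, and hence at level $s$. Each of them adds $1$ to $\rho_s(U\cap\bigcup\cT)$, which is at least $R+mR$.
\end{proof}

As a first application, we show that the loose edges form a sparse graph. Adding the vertices in random order to estimate a rank is an idea from~\cite{Vil}.

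\begin{lemma}\label{degenerate}
The set $V$ can be ordered so that each vertex is joined by loose edges to at most $24L$ earlier vertices.
\end{lemma}

\begin{proof}
Otherwise the loose edges contain a graph of minimum degree at least $24L$, on a set $X$ of $h$ vertices, say. Order $X$ at random, and let $U_v$ be the set of earlier neighbors of $v$ in this graph. Then $|U_v|<4L$ with probability less than $1/6$. Fix an order in which at least $5h/6$ vertices have $|U_v|\ge4L$, and hence $\rho_s(U_v)\ge2R$. Lemma~\ref{basic}(c) for $\Gamma[X]$ gives $\sum_v\rho_s(U_v)\le2Rh$, so at most $h/3$ of these vertices have $\rho_s(U_v)\ge3R$. By Lemma~\ref{growth}(a), at least $h/2$ of the sets $U_v$ contain a flat set of size $3L+R$.

Consider the maximal flat subsets of $X$ of size at least $3L+R$. No two are $R$-equivalent, as their union would be flat. By Lemma~\ref{family}(a), there are at most $h/(3L)$ of them. So for one of them, say $A$, there is a set $B$ of $L$ vertices, each joined to $A$ by at least $R$ loose edges. Every $R$-flex has the form $q_v=Np_v$ on $A$, and therefore $q_v=-N^Tp_v$ on $B$. So all pairs of distinct vertices in $A\times B$ are $(d+1)$-linked, and $A,B$ extend to a piece. But then the edges between them are not loose.
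\end{proof}

Fix such an order. Let $g(v)=O(d)$ be the number of loose edges from $v$ to earlier vertices, and let $e_0=\sum_vg(v)$. Since all degrees exceed $c>24L$, there is at least one piece. Let $t$ be the number of bodies, $\tau$ the number of bipartite pieces, and $n_0$ the number of vertices in no block. From now on $m(v)$, $o$ and $\lambda_k$ refer to the family of all $b=t+2\tau$ blocks. Put
\[
\varphi=\lambda_R-R=R(b-1)-o\ge0,\qquad \Psi=\varphi+n_0+t+d\tau.
\]
Our plan is to show that $e_0=o(d^2\Psi)$, while the edges inside the pieces fall short of $c(n-d)$ by a constant multiple of $d^2\Psi$. The case of a single bipartite piece will be treated separately.

By Lemma~\ref{family}(a), any $j$ blocks cover at least $j(L-R)\ge2sj$ vertices. By Hall's theorem, the blocks have disjoint subsets of size $2s$. So we can fix a partition $V=V_1\cup V_2$ such that every block has at least $s$ vertices in each part.

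Call a vertex \emph{mixed} if it lies in a bipartite block and in some other block. Lemma~\ref{growth}(b) does not apply to the set of all blocks at such a vertex, so we first check that mixed vertices are rare.

\begin{lemma}\label{mixed}
There are $O(\sqrt d\,\Psi)$ mixed vertices.
\end{lemma}

\begin{proof}
At most $2R\tau$ vertices lie in two bipartite blocks. Choose a set $X$ consisting of at least a quarter of the other mixed vertices, so that $X$ lies in one part $V_i$ and meets at most one block of each bipartite piece. Assign each $v\in X$ to a body containing it. If $A$ is the bipartite block containing $v$, let $U_v$ consist of $\bar A\setminus V_i$ and the earlier vertices of $X$ assigned to the same body as $v$. The latter are not in $\bar A$.

Let $h=\lceil\sqrt d\,\rceil$. By Lemma~\ref{growth}(b), we have $\rho_s(U_v)\ge s$ for all $v\in X$, and $\rho_s(U_v)\ge s+h$ for all but $ht$ of them. Let $H$ be induced by the union of the bipartite blocks. A flex of $H-X$ is determined by one matrix for each bipartite piece. So Lemma~\ref{basic}(c) gives $h(|X|-ht)\le s^2\tau$, as required.
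\end{proof}

We can now bound the number of loose edges. We do so by deleting a set of vertices that creates few new flexes, and then restoring it.

\begin{lemma}\label{loose}
We have $e_0=O(d^{11/6}\Psi)$. Moreover, the vertices with $m(v)\le1$ contribute $O(d\Psi)$ to $\sum_vg(v)$.
\end{lemma}

\begin{proof}
Let $\cN_k$ be the space of tuples $(N_A)$ of $k\times k$ matrices such that $N_{\bar A}=-N_A^T$ and $N_Ap_v=N_Bp_v$ for $v\in A\cap B$. Taking last rows maps $\cN_k$ to $\Lambda_k$. If all last rows vanish, so do all last columns, so the kernel is $\cN_{k-1}$. Hence $\dim\cN_s\le\sum_{k\le s}\lambda_k$.

For $X\subseteq V_i$, let $\lambda_k(X)$ refer to the family of the sets $A\setminus X$. The same argument, with Lemma~\ref{blocks}(a), gives
\[
\fl(\Gamma-X)\le sn_0+\sum_{k=1}^s\lambda_k(X).
\]
On the other hand, if $w\in K_k$ and $q$ solves~\eqref{sys} with $y=p^{k+1}$, then $(q,-w)$ is a $(k+1)$-flex. Hence $\fl(\Gamma)\ge\sum_{k=1}^{s-1}\dim K_k$. Writing $x^+=\max\{x,0\}$, we obtain from Lemmas~\ref{family} and~\ref{algebra}(a) that
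\[
\lambda_k\le k+\varphi+(k-R)^+(b-1),\qquad \dim K_k\ge k+(k-R)^+(t-1).
\]
Since $s(1+\varphi+n_0)+\binom{R+1}2(b-1)-\binom R2(t-1)=O(d\Psi)$, it follows that
\begin{equation}\label{newflex}
\fl(\Gamma-X)-\fl(\Gamma)\le\sum_{k=1}^s(\lambda_k(X)-\lambda_k)+O(d\Psi).
\end{equation}

Now suppose that each $v\in X$ lies in a block and is not mixed. Let $U_v$ consist of the sets $\bar A\setminus V_i$ for the blocks $A\ni v$, together with the $g(v)$ earlier vertices joined to $v$ by loose edges. By Lemma~\ref{growth}(b),
\[
\rho_s(U_v)-s\ge(m(v)-1)R+\min\{R,g(v)\}.
\]
Each difference $\lambda_k(X)-\lambda_k$ is at most $\sum_{v\in X}(m(v)-1)$, the number of deleted equations. Using this for $k>R$ in~\eqref{newflex}, and applying Lemma~\ref{basic}(c), we get
\begin{equation}\label{star}
\sum_{v\in X}\min\{R,g(v)\}\le\sum_{k=1}^R(\lambda_k(X)-\lambda_k)+O(d\Psi).
\end{equation}

If $X$ is the set of vertices of $V_i$ with $m(v)=1$, the sum on the right vanishes. Since $g(v)=O(R)$, these vertices contribute $O(d\Psi)$. The $n_0$ vertices with $m(v)=0$ do so too. This proves the second statement.

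Put $\mu=\lceil d^{1/6}\rceil$ and $j=\lceil d^{2/3}\rceil$. At most $o=O(d\Psi)$ vertices have $m(v)\ge2$. Those among them that are mixed, or have $m(v)>\mu$, or have $g(v)<2j\mu$, contribute $O(d^{11/6}\Psi)$ in total. Let $Z$ be the set of the remaining ones in $V_i$. It suffices to show that $|Z|=O(d^{2/3}\Psi)$.

Let $k=R-j$, and let $X$ be a maximal subset of $Z$ whose deletion does not change $\Lambda_k$. Its deletion does not change the spaces at lower levels either. So~\eqref{star} gives $2j\mu|X|\le j\mu|X|+O(d\Psi)$, that is, $\mu|X|=O(d\Psi/j)$. Suppose that the sets $A\setminus X$ form $\nu$ classes under $(k+1)$-equivalence. By Lemma~\ref{family}(d) and maximality, every vertex of $Z\setminus X$ lies in two inequivalent sets. Lemma~\ref{family}(b) now gives
\[
|Z\setminus X|\le R(\nu-1)\le\frac{R(\lambda_R(X)-R)}{j-1}\le\frac{R(\varphi+\mu|X|)}{j-1}=O(d^{2/3}\Psi).\qedhere
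\]
\end{proof}

We turn to the edges inside the pieces. The number $D$ enters through the next lemma, as the dimension of the space of quadratic forms on $\F^r$.

\begin{lemma}\label{size}
If $A$ is a bipartite block and $h=|A\cap\bar A|$, then $|A|+|\bar A|\le D-hd/3$.
\end{lemma}

\begin{proof}
We have $h\le r$. Take $z\in A\setminus\bar A$. By Lemmas~\ref{simplicial} and~\ref{blocks}(d), the graph $\Gamma[A\cup\bar A]-z$ is not $d$-rigid. So it has an $r$-flex with $Q=N_A+N_A^T\ne0$. We have $Qp_v=0$ on $A\cap\bar A$, and the symmetric matrices with this property form a space of dimension $\binom{r-h+1}2$. Each of the other $|A|+|\bar A|-2h-1$ vertices imposes the condition $p_v^TQp_v=0$, which lowers the dimension as long as it is positive. Therefore $|A|+|\bar A|\le\binom{r-h+1}2+2h\le D-hd/3$.
\end{proof}

Let $a_1,\dots,a_\tau$ be the values of $|A|+|\bar A|$ for the bipartite pieces, and put
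\[
\theta(a)=a-d-\frac{\lfloor a^2/4\rfloor}{c},\qquad f=\varphi+2-2t,\qquad F=f+n_0+\sum_{i=1}^\tau(\theta(a_i)-d-4).
\]
Since $n=n_0+\sum_A|A|-o$ and $o=R(b-1)-\varphi$,
\[
n-d=\sum_{\text{bodies }A}(|A|-d)+\sum_{i=1}^\tau(a_i-d)+f+n_0-(d+4)\tau.
\]
A body $A$ is a proper subset of $V$, so $e(G[A])\le c(|A|-d)$ by minimality. The $i$-th bipartite piece accounts for at most $\lfloor a_i^2/4\rfloor$ edges. Hence $e(G)\le c(n-d)-cF+e_0$, and so
\begin{equation}\label{goal}
e_0>cF.
\end{equation}

The assumption $c\ge c_d$ says exactly that $\theta(D)\ge0$. For $2L\le a<D$ we have $\lfloor a^2/4\rfloor/\lfloor D^2/4\rfloor\le(a^2+1)/D^2$, whence
\[
\theta(a)\ge\Bigl(1-\frac aD\Bigr)(a-2d)-\frac1D\ge\frac a2\Bigl(1-\frac aD\Bigr).
\]
In particular,
\begin{equation}\label{theta}
\theta(a_i)\ge2R\ \text{ if }a_i\le0.999D,\qquad\text{and}\qquad\theta(a_i)\ge(D-a_i)/3\ \text{ otherwise.}
\end{equation}

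To contradict~\eqref{goal}, we need lower bounds on $f$. The first is in terms of the number of bodies. Its proof looks at two coordinates of a flex, and the resulting count is related to the Lov\'asz--Yemini rank formula for rigidity in the plane~\cite{LY}.

\begin{lemma}\label{bodies}
We have $f\ge\lambda_d-d\ge0$. If $\tau\ge1$ or $e_0\ge1$, then $t\le4(f+n_0)+8\tau$.
\end{lemma}

\begin{proof}
For $k\in\{r,R\}$, taking last coordinates is a map on $\Lambda_k$ with kernel $\Lambda_{k-1}$. Its rank is at least $t$ by Lemma~\ref{algebra}(a). So $\lambda_d\le\lambda_R-2t$, which gives the first claim.

For the second, take the ends of a loose edge, or two nonadjacent vertices of a bipartite block. These two vertices lie in no common body. Neither is simplicial, by Lemma~\ref{blocks}(c),(d) and since all degrees exceed $L$. So there is a non-simplicial vertex $z$ that lies in $t_z\le t/2$ bodies.

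Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Call a $2\times R$ matrix \emph{admissible} for a body if its last column is zero and its columns $d,d+1$ form a multiple of $J$. For a bipartite block, all $2\times R$ matrices are admissible. Let $\Pi$ be the space of tuples $(M_A)$ of admissible matrices such that
\begin{equation}\label{pencil}
M_Ap_v=M_Bp_v\qquad\text{for all }v\in(A\cap B)\setminus\{z\}.
\end{equation}
An $r$-flex of $\Gamma-z$ gives an element of $\Pi$: take the last two rows of each $N_A$ and append a zero column. The system~\eqref{pencil} amounts to $2(o-m')$ equations, where $m'=(m(z)-1)^+$. We claim that they are independent.

A dependency consists of row vectors $y_A(v)\in\F^2$, for $v\in A\setminus\{z\}$, such that $\sum_Ay_A(v)=0$ for each $v$, and $\sum_vy_A(v)Mp_v=0$ for each $A$ and each $M$ admissible for $A$. Take a nonzero dependency for which $\cS=\{A:y_A\ne0\}$ is minimal. Then $|\cS|\ge2$. As there is no nonzero $R$-relation, $\cS$ contains a body $B$. Let $H$ be induced by $\bigcup_{A\in\cS}(A\cup\bar A)\setminus\{z\}$.

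Consider any $r$-flex of $H$, with its matrices $N_A$ and $M_A$, and let $C_A$ be the lower right $2\times2$ corner of $N_A$. The derivatives of $M_A$ are admissible. So for $i\in\{d,d+1\}$ and $\partial=\partial/\partial p_u^i$,
\[
0=\sum_{A\in\cS}\sum_vy_A(v)\,\partial(M_Ap_v)=\sum_{A\in\cS}y_A(u)M_Ae_i.
\]
That is, $\sum_Ay_A(u)C_A=0$. For a body $A$, the matrix $(C_A-C_B)J^{-1}$ is scalar. Hence the vectors $y_A(v)(C_A-C_B)J^{-1}$ form another dependency. It vanishes for $A=B$, and so it is zero. Thus $C_A-C_B$ is singular for all $A\in\cS$.

This holds for every $r$-flex of $H$. By symmetry, $N=N_A-N_B$ therefore satisfies
\[
(\xi^TN\xi)(\eta^TN\eta)=(\xi^TN\eta)(\eta^TN\xi)
\]
for all $\xi,\eta\in\Q^r$, and hence for all $\xi,\eta\in\F^r$. For $v\in A\setminus\{z\}$ we have $p_v^TNp_v=0$, so $Np_v=0$ or $N^Tp_v=0$. One of these holds for $r$ vertices, so $N=0$. Since $N_B$ is skew-symmetric, also $N_{\bar A}=N_B$. Thus $H$ is $d$-rigid. This contradicts Lemmas~\ref{simplicial} and~\ref{blocks}(d), and proves the claim. Consequently,
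\[
\dim\Pi=(2d-1)t+4R\tau-2(o-m')=2f-t+2d+2m'.
\]

Next we bound $\dim\Pi$ from below. Map $(M_A)\in\Pi$ to the tuple of second entries of the vectors $M_Ap_z$, over the bodies $A\ni z$, taken modulo constant tuples. The kernel has dimension at least $2d-1$, as it contains the tuples with all $M_A$ equal. For $w\in K_r$, let $q$ solve~\eqref{sys} with $y=e_z$. Then $q$ restricts to an $r$-flex of $\Gamma-z$. For a body $A\ni z$, the equations for the pairs $zv$ with $v\in A\setminus\{z\}$ give $N_Ap_z=q_z-\ell_A(w)$. By Lemma~\ref{algebra}(a), our map is onto. Hence $\dim\Pi\ge2d-2+t_z$.

Comparing the two results, $2f\ge t+t_z-2(m'+1)$. Finally $m'+1\le t_z+2\tau+n_0$, so $2f+2n_0+4\tau\ge t-t_z\ge t/2$.
\end{proof}

The second lower bound on $f$ comes from counting the quadratic forms attached to the bipartite pieces.

\begin{lemma}\label{bipartite}
If $\tau\ge1$ and $t+\tau\ge2$, then $F\ge d\tau/250-O(\Psi/\sqrt d)$.
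\end{lemma}

\begin{proof}
Let $\cQ_k$ be the image of $\cN_k$ under $(N_A)\mapsto(N_A+N_A^T)$. Let $W$ be the set of non-mixed vertices in bipartite blocks. By Lemmas~\ref{family}(a) and~\ref{mixed}, $|W|\ge\sum_ia_i-O(\sqrt d\,\Psi)$.

Let $v\in W$ lie in the block $A$. As $v\notin\bar A$, Lemma~\ref{blocks}(b) gives $w\in K_R$ with $w_v\ne\ell_{\bar A}(w)\cdot p_v$. Subtracting a combination of $p^1,\dots,p^R$, we may assume that $w$ vanishes on $\bar A$ and $w_v\ne0$. Let $q$ solve~\eqref{sys} with $y=e_v$. It satisfies the flex equations on every piece, so it gives an element of $\cN_R$. Moreover, $q_u\cdot p_u\ne0$ exactly when $u=v$. Thus the functionals $p_v^T(N_A+N_A^T)p_v$, $v\in W$, are independent on $\cQ_R$, and $\dim\cQ_R\ge|W|$.

For an upper bound, put $k=\lfloor d/4\rfloor$, and let $\nu$ be the number of classes of $k$-equivalent blocks. By Lemmas~\ref{family}(b) and~\ref{bodies}, $\nu-1\le f/(d-k)$. In an element of $\cN_k$, equivalent blocks have equal matrices. Form a graph on the classes by joining the class of $A$ to that of $\bar A$, for each $A$. Within a component, the matrices $N_A+N_A^T$ agree up to fixed signs, and they vanish if the component has a loop.

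A loopless component has at least two classes and contains no body. So there are at most $(\nu-1)/2$ loopless components if $t\ge1$, and at most $\nu/2$ otherwise, in which case $\tau\ge2$. In both cases,
\[
\dim\cQ_k\le\binom{k+1}2\Bigl(\frac{f}{2(d-k)}+\frac\tau4\Bigr)\le\frac{df}{48}+\frac{d^2\tau}{128}+O(\Psi).
\]

The constant skew-symmetric tuples in $\cN_i$ map to zero in $\cQ_i$, and their last rows span a subspace of $\Lambda_i$ of dimension $i-1$. So $\dim\cQ_i\le\dim\cQ_{i-1}+\lambda_i-i+1$. By Lemma~\ref{family}(c), we have $\lambda_i-i\le if/d$ for $i\le d$, and $\lambda_i-i\le\varphi$ for $i\le R$. Summing over $k<i\le R$, we get
\[
|W|\le\dim\cQ_R\le\Bigl(\frac1{48}+\frac{15}{32}\Bigr)df+\frac{d^2\tau}{128}+O(\Psi).
\]
Since $\frac1{48}+\frac{15}{32}=\frac{47}{96}$, solving for $f$ gives
\[
F\ge\sum_{i=1}^\tau\Bigl[\frac{96}{47}\Bigl(\frac{a_i}d-\frac d{128}\Bigr)+\theta(a_i)-d-4\Bigr]-O(\Psi/\sqrt d).
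\]
If $a_i\le0.999D$, the $i$-th term is at least $d/2$ by~\eqref{theta}. Otherwise $a_i\ge0.4995d^2$ and $\theta(a_i)\ge0$, so the term is at least $0.0042d-4\ge d/250$.
\end{proof}

We are ready to contradict~\eqref{goal}. Recall that $c\ge d^2/8$.

\medskip
{\sc Case 1: $\tau=0$.} Here $F=f+n_0\ge0$, so $e_0\ge1$ by~\eqref{goal}. Lemma~\ref{bodies} gives $t\le4F$, and hence $\Psi\le F+3t\le13F$. By Lemma~\ref{loose}, $e_0\le cF$, a contradiction.

\medskip
{\sc Case 2: $\tau\ge1$ and $t+\tau\ge2$.} We have $f+n_0\le F+(d+4)\tau$. By Lemmas~\ref{bodies} and~\ref{bipartite},
\[
\Psi\le f+n_0+3t+d\tau\le13F+15d\tau\le3763F+O(\Psi/\sqrt d).
\]
So $F\ge\Psi/4000$, and Lemma~\ref{loose} again gives $e_0\le cF$.

\medskip
{\sc Case 3: $\tau=1$ and $t=0$.} Let $A,\bar A$ be the two blocks, and put $h=|A\cap\bar A|<R$ and $x=D-a_1$. Then $\varphi=R-h$ and $F=n_0+\theta(a_1)-h$. Only $h$ vertices have $m(v)\ge2$, so $e_0=O(dn_0+d^2)$ by the second statement of Lemma~\ref{loose}. Thus~\eqref{goal} implies
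\[
\frac{n_0}2+\theta(a_1)-h\le O(1).
\]
By~\eqref{theta}, this forces $a_1>0.999D$ and $\theta(a_1)\ge x/3$. Since $h\le3x/d$ by Lemma~\ref{size}, both $x$ and $n_0$ are $O(1)$, and $h=0$. A vertex in no block would have degree at most $2R+n_0<c$, by Lemma~\ref{blocks}(b). So $n_0=0$ and $n=D-x$.

Now~\eqref{goal} gives $e_0>cx/3\ge x$. Choose $x+1$ loose edges and a vertex $z$ on none of them. Each chosen edge lies within $A$ or within $\bar A$. For any $r$-flex of $\Gamma-z$, the matrix $Q=N_A+N_A^T$ therefore satisfies $p_u^TQp_v=0$ for each chosen edge $uv$, and $p_v^TQp_v=0$ for each $v\ne z$. These are $(x+1)+(n-1)=D$ conditions. Those involving the ends of the chosen edges are independent, because there are at most $2x+2\le r$ such ends. Each further vertex imposes a new condition. Hence $Q=0$, and $\Gamma-z$ is $d$-rigid, contrary to Lemmas~\ref{simplicial} and~\ref{blocks}(d).

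\medskip
All three cases are impossible, so $G$ is globally $d$-rigid, and Theorem~\ref{main} is proved.

\begin{thebibliography}{99}\small
\bibitem{BK} A.~Bernshteyn and A.~Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, \emph{Discrete Math.} 339 (2016), 682--688.
\bibitem{BR} E.~D.~Bolker and B.~Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980), 27--44.
\bibitem{Con} R.~Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.
\bibitem{GJJ} D.~Garamv\"olgyi, B.~Jackson and T.~Jord\'an, Sparsity, stress-independence and globally linked pairs in graph rigidity theory, arXiv:2509.03150.
\bibitem{GJ} D.~Garamv\"olgyi and T.~Jord\'an, Minimally globally rigid graphs, arXiv:2202.11617.
\bibitem{GHT} S.~J.~Gortler, A.~D.~Healy and D.~P.~Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.
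\bibitem{Hen} B.~Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992), 65--84.
\bibitem{JJT} B.~Jackson, T.~Jord\'an and S.~Tanigawa, Unique low rank completability of partially filled matrices, \emph{J. Combin. Theory Ser. B} 121 (2016), 432--462.
\bibitem{JV} T.~Jord\'an and S.~Vill\'anyi, Globally linked pairs of vertices in generic frameworks, arXiv:2307.04451.
\bibitem{JW} T.~Jord\'an and W.~Whiteley, Global rigidity, in \emph{Handbook of Discrete and Computational Geometry}, 3rd ed., CRC Press, 2017, Chapter 63.
\bibitem{LY} L.~Lov\'asz and Y.~Yemini, On generic rigidity in the plane, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.
\bibitem{Mader1} W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
\bibitem{Mader2} W.~Mader, Connectivity and edge-connectivity in finite graphs, in \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38, 1979, 66--95.
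\bibitem{Vil} S.~Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\mathbb R^d$, arXiv:2312.02028.
\bibitem{Whi} W.~Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \emph{Discrete Comput. Geom.} 4 (1989), 75--95.
\end{thebibliography}

\end{document}
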